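\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cV}{{\cal V}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cL}{{\cal L}}

\begin{document}

\begin{center}
{\Large \bf The Exact Ground State of the $SU(N)\times SU(N-2)$\\[1mm]
Models of Direct Gauge Mediation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine the ground state of the sigma model that describes supersymmetry breaking in the $SU(N)\times SU(N-2)$ theories, for every odd $N\ge5$. The vacuum with $SP(N-3)$ flavor symmetry, so far known only numerically, is given in terms of the root of a cubic, together with its messenger spectrum. We prove that it is the global minimum if and only if a baryon coupling is at least an explicit value $a_c(N)<1$. Below this value the ground state preserves $SP(N-5)$. We then use the solution to include the massive vector multiplets in the Standard Model soft terms. They cancel the gaugino masses at leading order in the mass splittings. They also give the scalars a negative mass squared at one loop, so that at weak coupling the purely gauge mediated models are tachyonic for every $N$ and every scale of the nonrenormalizable operators.
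\end{abstract}

\section{Introduction.}

Gauge mediation is simplest when the Standard Model gauge group is a flavor symmetry of the sector that breaks supersymmetry. Two things must then be known about that sector. One is whether its true ground state preserves the flavor symmetry; models with a separate messenger sector often have deeper minima that break color \cite{DDR}. The other is which soft terms that ground state generates.

Poppitz and Trivedi \cite{PT} built models of this kind from the $SU(N)\times SU(N-2)$ theories of ref.~\cite{PST} (for a review, see \cite{SS}). Using an observation of Shirman \cite{Shirman}, they reduced the dynamics to a calculable sigma model. For $N\le27$ they located numerically a minimum with $SP(N-3)$ symmetry, and they conjectured that it is the global minimum, at least when a coupling $a$ is large. We know of no later proof or analytic solution.

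In this paper we prove the conjecture and find its exact range of validity. For every odd $N\ge5$ the symmetric vacuum is the global minimum precisely when $a\ge a_c(N)$, where $a_c(N)<1$ is known in closed form. The proof also covers the less symmetric couplings that are allowed when only the Standard Model group is imposed.

We then turn to the soft terms. The light messengers are known to have a positive supertrace, which gives the squarks and sleptons a negative, logarithmically enhanced mass squared at two loops \cite{PT,AMM,PT2}. Ref.~\cite{PT} suggested that a large $N$ or a small logarithm could overcome this. Ref.~\cite{PT2} found that for $11\le N\le27$ the heavy messengers would have to lie within a factor of about $2.5$ of the light ones. However, the massive $SU(N-2)$ vector multiplets also carry Standard Model charges. We include them by the method of Giudice and Rattazzi \cite{GR} and find two further effects. The leading gaugino masses cancel, and a negative scalar mass squared appears already at one loop. One loop masses from gauge messengers were studied in general by Intriligator and Sudano \cite{IS}. We have not found either effect in the literature on these models.

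Two remarks on scope are needed. First, our theorem concerns the sigma model. That the ground state of the gauge theory lies in its domain, when the nonrenormalizable operators are sufficiently suppressed, is the argument of refs.~\cite{PT,Shirman}, which we adopt. Second, the soft terms are obtained in perturbation theory, with the accuracy stated in Section 4.

\section{The Supersymmetry Breaking Sector.}

\subsection{The Models and Their Sigma Model.}

Let $N\ge5$ be odd and $n=N-2$. The gauge group is $SU(N)\times SU(n)$. The matter consists of a bifundamental $Q$, $n$ antifundamentals $\bar L$ of $SU(N)$, and $N$ antifundamentals $\bar R$ of $SU(n)$. A Yukawa coupling $\lambda\bar LQ\bar R$ involves the first $n$ of the $\bar R$ fields. Large values of $\bar R$ break $SU(n)$, with gauge coupling $g_2$, and make the $SU(N)$ quarks heavy.

The light fields are the baryons $b^{AB}=(\bar R^{\,n})^{AB}$, $A,B=1,\dots,N$. They form a decomposable bivector,
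\begin{equation}
b=v^n\,e\wedge e' ,
\end{equation}
with $e,e'$ orthonormal in ${\bf C}^N$. The sigma model of ref.~\cite{PT} is
\begin{equation}
K=n\,v^2,\qquad W=A\,S^{1/N}+h\,\alpha(b),\qquad S=\sigma(b)\equiv b^{N-1\,N},
\label{model}
\end{equation}
where $A=\lambda^{n/N}\Lambda_1^{(2N+2)/N}$, $h=2/M^{N-5}$, and
\begin{equation}
\alpha(b)=b^{N-2\,N-1}+\sum_{A<B\le N-3}\alpha'_{AB}\,b^{AB}.
\end{equation}
Here $\Lambda_1$ is the $SU(N)$ scale and $M$ suppresses the baryon operators. The choice $\alpha'=aJ$, with $J$ the symplectic form, preserves $SP(N-3)$. We allow any nonsingular antisymmetric $\alpha'$ and denote its smallest singular value by $a$.

The differential of $W$ is $h\omega$, where $\omega$ is the two-form
\begin{equation}
\omega=\alpha+z\sigma,\qquad z=\frac{A}{Nh}\,S^{1/N-1}.
\end{equation}
In an adapted basis $\bar R$ is $v$ times the $n\times n$ unit matrix, bordered by two zero columns. A canonically normalized change $\delta$ in its trace shifts $b$ by $\sqrt n\,v^{n-1}\delta\,e\wedge e'$. An entry $\delta$ in the zero columns shifts $b$ by $v^{n-1}\delta$ times $e\wedge e''$ or $e''\wedge e'$, with $e''$ a unit vector orthogonal to $e$ and $e'$. Adding the squares of the corresponding $F$ terms gives
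\begin{equation}
V=h^2v^{2n-2}\,G,\qquad G=(n-2)|\omega(e,e')|^2+|\omega e|^2+|\omega e'|^2 .
\label{G}
\end{equation}
Since $|S|=v^n|\sigma(e,e')|$, we can trade $v$ for $z$. Up to a positive constant, the potential is then
\begin{equation}
\cV=|z|^{-2p}\,|\sigma(e,e')|^{-2q}\,G,\qquad q=1-\frac1n,\qquad p=1-\frac{2}{n(n+1)} .
\label{V}
\end{equation}
Note that $1/2<q<p<1$.

\subsection{The Exact Vacuum.}

Let $u$ be the positive root of the cubic
\begin{equation}
1-(n-1)u=\frac{2t\mu}{n+1},\qquad t\equiv1+u,\qquad \mu\equiv\frac{t^2+nu}{n},
\label{cubic}
\end{equation}
and put $\nu=(n-1)\mu$. The root is unique, because the left side decreases with $u$ and the right side increases. Let $a_c$ be the positive root of
\begin{equation}
(a_c^2-\mu)(a_c^2+\nu)=(n-2)^2u\mu\,a_c^2 .
\label{ac}
\end{equation}
Our main result is the following.

\medskip
\noindent{\it For $a\ge a_c$ the potential has a unique global minimum, up to phases. At this minimum the only nonvanishing baryons are $S$ and $P=b^{N-2\,N-1}$, and}
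\begin{equation}
\left|\frac PS\right|=\frac{\sqrt{nu}}{t},\qquad |z|=z_0\equiv(t+n)\sqrt{\frac un},\qquad G=G_0\equiv nt\mu .
\label{vac}
\end{equation}
{\it For $a<a_c$ this point is a saddle. If $\alpha'=aJ$ and $0<a<a_c$, a ground state exists; it breaks $SP(N-3)$ and preserves an $SP(N-5)$ subgroup.}
\medskip

Values for small $N$ are listed in Table 1. At large $N$, $u\simeq1/n$, $\nu\simeq2$, and $a_c\simeq\sqrt2\,n^{-1/4}$.

\begin{table}[h]
\begin{center}
Table 1: The roots of eqs.~(\ref{cubic}) and (\ref{ac}).

\vspace{2mm}
\begin{tabular}{c|c|c|c|c}\hline\hline
$N$ & $u$ & $\mu$ & $\nu$ & $a_c$\\ \hline
5 & .2552 & .7803 & 1.561 & .922\\
7 & .2010 & .4895 & 1.958 & .854\\
9 & .1504 & .3395 & 2.037 & .805\\
11 & .1178 & .2567 & 2.053 & .765\\
13 & .0962 & .2055 & 2.055 & .733\\ \hline\hline
\end{tabular}
\end{center}
\end{table}

We will need the bounds
\begin{equation}
u<\min\left(\frac1{n-1},\frac13\right),\qquad 1<\nu<2+u,\qquad \mu<a_c^2<1 .
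\label{bounds}
\end{equation}
For $n=3$ they can be read from the table. For $n\ge5$ they are obtained as follows.

The first holds because the right side of (\ref{cubic}) is positive. At $u=1/(n+2)$ the left side of (\ref{cubic}) is $3/(n+2)$ and the right side is less than $5/(n^2+n)$. The root is therefore larger than this, which gives $n\mu>2$ and $\nu>1$. Next, $\nu-u=qt^2+(n-2)u$ increases with $u$ and equals $2$ at $u=1/(n-1)$, so $\nu<2+u$.

Finally, consider the left side of (\ref{ac}) minus the right side, as a function of $a^2$. It is negative at $a^2=\mu$. At $a^2=1$ it exceeds $1-\nu(\nu-1)/(n-1)-\nu/(n-1)^2$, which is positive because $\nu<9/4$.

\section{The Global Minimum.}

\subsection{The Essential Ideas.}

The potential is not convex, so local stability does not settle the question. We proceed in three steps. We first bound $\cV$ by a function of a few real variables, two of which measure the messenger expectation values. We then eliminate the singlet variables by inequalities that are all saturated at the point (\ref{vac}). This leaves an explicit function of the two messenger variables, which we show is smallest at the origin.

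\subsection{Reducing the Number of Variables.}

Write ${\bf C}^N={\bf C}^3\oplus{\bf C}^{N-3}$, where ${\bf C}^3$ carries the last three flavor indices. The form $\omega$ is block diagonal in this decomposition. Choose $e,e'$ to diagonalize the projector onto ${\bf C}^3$, restricted to their plane. Then
\begin{equation}
e=\cos\phi\;e_0+\sin\phi\;e_1,\qquad e'=\cos\chi\;e_0'+\sin\chi\;e_1',
\end{equation}
with orthonormal pairs $e_0,e_0'\in{\bf C}^3$ and $e_1,e_1'\in{\bf C}^{N-3}$. We may take $0\le\chi\le\phi<\pi/2$, since the potential is singular at $S=0$.

From now on $z$ stands for $|z|$. Define
\begin{equation}
c=|\sigma(e_0,e_0')|,\qquad s=\sqrt{1-c^2},\qquad f=|\omega(e_0,e_0')| .
\end{equation}
The numbers $\sigma(e_0,e_0')$ and $\alpha(e_0,e_0')$ are two of the three components of a unit bivector. Hence $|\alpha(e_0,e_0')|\le s$, and
\begin{equation}
zc\le f+s .
\label{tri}
\end{equation}

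On ${\bf C}^3$, $\omega$ is $\sqrt{1+z^2}$ times the contraction of the volume form with a unit vector. It follows that
\[
|\omega e_0|^2\le1+z^2,\qquad |\omega e_0|^2+|\omega e_0'|^2=1+z^2+f^2 .
\]
On ${\bf C}^{N-3}$, let $a'\ge a$ be the smaller of $|\alpha'e_1|$ and $|\alpha'e_1'|$. Then $|\alpha'(e_1,e_1')|\le a'$. Since we treat all couplings above $a_c$ at once, we drop the prime. With $\cos\phi\le\cos\chi$, eq.~(\ref{G}) now gives
\begin{align}
G\ge{}&(n-2)\,(f\cos\phi\cos\chi-a\sin\phi\sin\chi)_+^2\nonumber\\
&+(1+z^2)\cos^2\phi+f^2\cos^2\chi+a^2(\sin^2\phi+\sin^2\chi),
\label{Gred}
\end{align}
where $x_+=\max(x,0)$.

Put $\xi=\tan^2\phi$, $\eta=\sin^2\chi$, and $\hat f=f\cos\chi$. Since $|\sigma(e,e')|=c\cos\phi\cos\chi$, we obtain
\begin{align}
\cV&\ge z^{-2p}c^{-2q}\,(1-\eta)^{-q}(1+\xi)^{-1/n}\,H,\label{Vred}\\
H&=1+z^2+(1+\xi)\hat f^2+(n-2)\big(\hat f-a\sqrt{\xi\eta}\,\big)_+^2+a^2(\xi+\eta+\xi\eta).\nonumber
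\end{align}

At the point (\ref{vac}) we have $\xi=\eta=0$ and
\begin{equation}
c_0^2=\frac{t^2}{n\mu},\qquad s_0^2=\frac u\mu,\qquad f_0^2=u\mu .
\end{equation}
Using $n\mu+n=t(t+n)$, one checks that $z_0c_0=f_0+s_0$ and $1+z_0^2+(n-1)f_0^2=G_0$. Thus, with the phases of $P$ and $S$ chosen to saturate (\ref{tri}), the potential there is $\cV_0=z_0^{-2p}c_0^{-2q}G_0$.

\subsection{Eliminating the Singlets.}

Let $k=(n-1)u<1$ and $\beta=(u+1/\nu)/t$. By (\ref{bounds}), $1/\nu<\beta<1$. We claim that, for any $X,Y>0$, eq.~(\ref{tri}) implies
\begin{equation}
z^{-2p}c^{-2q}\,(X+z^2+Yf^2)\ \ge\ \cV_0\left[\frac{t\,X^\beta}{1+kX/Y}\right]^q .
\label{lemma}
\end{equation}

To see this, apply the Cauchy--Schwarz inequality to (\ref{tri}):
\[
z^2c^2\le(Yf^2+kX)\left(\frac1Y+\frac{s^2}{kX}\right).
\]
This says that $Yf^2+kX\ge\tau z^2$, where $\tau>0$ is defined by
\[
c^{-2}=\frac{1+kX/\tau}{1+kX/Y}.
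\]
Next use the weighted arithmetic-geometric mean inequality three times:
\begin{align}
(1-k)X+(1+\tau)z^2&\ge C_1\,X^{1-p}(1+\tau)^p\,z^{2p},\nonumber\\
(1+\tau)^p&\ge C_2\,\tau^\epsilon,\label{amgm}\\
(1+kX/\tau)^q&\ge C_3\,(X/\tau)^\epsilon .\nonumber
\end{align}
Here $\epsilon=qu(t+n)/(n\mu)<q$, and the optimal constants $C_i$ depend only on $n$. Both $z$ and $\tau$ drop out of the product. The left side of (\ref{lemma}) is therefore at least
\[
C_1C_2C_3\,X^{1-p+\epsilon}\,(1+kX/Y)^{-q}.
\]
Substituting $1-p=(1-k)/G_0$, which is the cubic (\ref{cubic}), gives $1-p+\epsilon=q\beta$.

To fix the constant, take $X=1$ and $Y=n-1$. All four inequalities are then saturated at the point (\ref{vac}), where $\tau=(n-1)t/(t+n)$:
\begin{itemize}
\item Cauchy--Schwarz is saturated because $(n-1)f_0s_0=k$.
\item The first line of (\ref{amgm}) is saturated because $1-k=(1-p)G_0$. Equivalently, $pG_0=(1+\tau)z_0^2=u(t+1)(t+n)$.
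\item The second line requires $\epsilon=p\tau/(1+\tau)=pqt/(t+1)$. This is the same relation.
\item The third line requires $\epsilon=qk/(\tau+k)$. This is the definition of $\epsilon$.
\end{itemize}
This proves (\ref{lemma}).

The equality conditions determine $\tau$, $c$, $z$ and $f$. Equality in (\ref{tri}) forces $b^{N-2\,N}=0$. Hence (\ref{vac}) is the unique minimum, up to phases, among configurations with $\xi=\eta=0$.

\subsection{The Messenger Directions.}

Now let $a\ge a_c$. Since $\hat f\le(\hat f-a\sqrt{\xi\eta})_++a\sqrt{\xi\eta}$, Cauchy--Schwarz gives
\[
\hat f^2\le\Big[(n-2)\big(\hat f-a\sqrt{\xi\eta}\,\big)_+^2+(a^2-\mu)\xi\Big]\Big[\frac1{n-2}+\frac{a^2\eta}{a^2-\mu}\Big].
\]
Therefore $H\ge X_*+z^2+Yf^2$, with
\begin{equation}
X_*=1+a^2\eta+(\mu+a^2\eta)\,\xi,\qquad Y=(1-\eta)\Big(\xi+\frac{n-1}{j}\Big),
\end{equation}
\begin{equation}
j=1+\frac{(n-2)\gamma\eta}{1+\gamma\eta},\qquad \gamma=\frac{(n-2)\,a^2}{(n-1)(a^2-\mu)} .
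\end{equation}
Neither $X_*$ nor $Y$ decreases with $a$. It is thus enough to take $a=a_c$, which we do for the rest of this subsection. Eqs.~(\ref{ac}) and (\ref{bounds}) then give
\begin{equation}
\gamma=\frac{1+a^2/\nu}{(n-2)u}>1+\frac{3a^2}{7}.
\label{gamma}
\end{equation}

Write $\zeta=\xi/(n-1)$ and $X_0=1+a^2\eta$. We replace $X_*$ by
\begin{equation}
X=X_0\,(1+w\nu\zeta),\qquad\mbox{with}\quad w=1\quad\mbox{or}\quad w=\frac{1+\eta}{1+\mu\eta}.
\label{w}
\end{equation}
The choice of $w$ will depend on $n$ and $\eta$, but not on $\zeta$. In both cases $X\le X_*$; for the second choice this follows from $(a^2-\mu)(1-\mu)\ge0$. In both cases we also have $w\ge1$ and $w\nu<n-1$.

Combining (\ref{Vred}) and (\ref{lemma}), we find $\cV\ge\cV_0\,\cR^q$, where
\begin{equation}
\cR=\frac{t\,X^\beta\,(1+\xi)^{-1/(n-1)}}{1-\eta+ujX/(1+j\zeta)} .
\label{R}
\end{equation}
We must show that $\cR>1$ except at $\zeta=\eta=0$.

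\subsubsection{The Line $\zeta=0$.}

By (\ref{gamma}), the denominator of $\cR$ on this line is exactly
\[
t+t\beta a^2\eta-\Big(1+\frac{a^2}{\nu}\Big)\frac{(\gamma-a^2)\,\eta^2}{1+\gamma\eta}.
\]
By Taylor's theorem the numerator is at least $t+t\beta a^2\eta-ta^4\eta^2/8$. Eqs.~(\ref{gamma}) and (\ref{bounds}) give
\[
\frac{\gamma-a^2}{1+\gamma}>\frac3{17}>\frac16>\frac{ta^4}{8}.
\]
Thus $\cR>1$ for $\zeta=0$ and $0<\eta<1$.

\subsubsection{Monotonicity in $\zeta$.}

It remains to show that $\cR$ increases strictly with $\zeta$. Define
\[
U=\frac{jX_0}{1-\eta}\ge1,\qquad d=\frac{uU}{1+uU}\,(w\nu-j).
\]
Differentiating (\ref{R}),
\begin{equation}
\partial_\zeta\ln\cR=\frac{\beta w\nu}{1+w\nu\zeta}-\frac1{1+(n-1)\zeta}-\frac{d}{(1+j\zeta)\,(1+(j+d)\zeta)} .
\label{dR}
\end{equation}
If $j\ge\nu$, take $w=1$. Then $d\le0$ and $j+d>0$. Since $\beta\nu>1$ and $\nu<n-1$, the right side of (\ref{dR}) is positive.

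Suppose from here on that $j<\nu$, so that $d>0$. The right side of (\ref{dR}) is positive for $\zeta>0$ provided that
\begin{equation}
2j+d\ge w\nu\qquad\mbox{and}\qquad\beta w\nu-d\ge1 .
\label{two}
\end{equation}
Indeed, the first condition bounds the magnitude of the last term by $d/(1+w\nu\zeta)$. The second, together with $w\nu<n-1$, then gives the sign.

The first condition is equivalent to $w\nu\le j(2+uU)$. Because $\nu<2+u$, it holds whenever $w\le j$. The second, multiplied by $1+uU$, reads
\begin{equation}
w\,[1-\delta(U-1)]+uU(j-1)\ge1,\qquad\delta\equiv\frac{(\nu-1)u}{t}<u .
\label{last}
\end{equation}
It is convenient to write $U=j(1+y)$, with $y=(1+a^2)\eta/(1-\eta)$.

{\it The case $n\ge5$.} Take the second choice in (\ref{w}). Since $\gamma>1$, we have $w\le1+\eta\le j$. The left side of (\ref{last}) equals
\[
w(1-\delta y)+(1+y)(j-1)(uj-w\delta),
\]
and its second term is nonnegative. It therefore suffices that $w(1-\delta y)\ge1$, which follows from
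\begin{equation}
(1-\mu)\,\frac{1-\eta}{1+\eta}\ge\delta\,(1+a^2).
\label{final}
\end{equation}

For $n\ge7$ we have $u<1/6$, $\nu<13/6$ and $\mu<13/36$. The condition $j<\nu$ gives $\eta/(1+\eta)<7/30$. The left side of (\ref{final}) then exceeds $\frac{23}{36}\cdot\frac8{15}>\frac13$, while the right side is less than $2u<\frac13$.

For $n=5$, Table 1 gives $\gamma=2.28$ and $\delta=0.160$, and $j<\nu$ gives $\eta<0.21$. The left side of (\ref{final}) exceeds $0.33$ and the right side is less than $0.28$.

{\it The case $n=3$.} Take $w=1$. Then (\ref{last}) reads $(\delta/u)(1-1/U)\le j-1$. Table 1 gives $\delta/u<1/2$ and $\gamma>6$. Hence
\[
j-1=\gamma\eta\,(2-j)\ge\gamma(2-\nu)\,\eta\ge2\eta,
\]
and so
\[
1-\frac1U\le(j-1)+\frac{y}{1+y}\le(j-1)+2\eta\le2(j-1),
\]
as required.

We conclude that $\cV>\cV_0$ unless $\xi=\eta=0$. Together with Section 3.3, this proves the main result for $a\ge a_c$.

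\subsection{Mass Spectrum.}

Take $\alpha'=aJ$ and define $m_0=hv^{n-2}$. In the vacuum, $|S|$ is fixed by $z=z_0$, and $v^n=|S|/c_0$. The light messengers are the displacements $\varphi_1/v$ and $\varphi_2/v$ of $e$ and $e'$ into ${\bf C}^{N-3}$. They are canonically normalized fundamentals of $SP(N-3)$, and by (\ref{model}) their fermions have Dirac mass $am_0$.

Expanding (\ref{V}) to second order, with $e$ along the $(N-1)$-th flavor axis, we find
\begin{align}
\frac{\delta V}{m_0^2}={}&\Big(a^2+f_0^2-\frac{G_0}{n}\Big)|\varphi_1|^2+\Big(a^2-(n-1)f_0^2+qG_0\Big)|\varphi_2|^2\nonumber\\
&+(n-2)f_0\,a\,\big[J(\varphi_1,\varphi_2)+{\rm c.c.}\big],
\end{align}
up to a phase in the last term. The scalar mass matrix is thus
\begin{equation}
m_0^2\begin{pmatrix}a^2-\mu&(n-2)\sqrt{u\mu}\;a\\ (n-2)\sqrt{u\mu}\;a&a^2+\nu\end{pmatrix}.
\label{mass}
\end{equation}
By (\ref{ac}), its determinant is negative exactly when $a<a_c$. A general $\alpha'$ gives one such matrix for each pair of singular values. So the point (\ref{vac}) is a saddle whenever the smallest singular value is below $a_c$.

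These formulas can be checked against Table 1 of ref.~\cite{PT}. For $N=11$, in the units used there, they give $|S|=.0284$ and $|P|=.0262$. The four mass parameters $m_0$, $\nu m_0^2$, $-\mu m_0^2$ and $(n-2)\sqrt{u\mu}\,m_0^2$ come out as $.159$, $.0520$, $-.00650$ and $.0308$, as listed there.\footnote{The two expectation values appear in that table with their columns interchanged. The vacuum energies listed there are also somewhat below the values obtained by substituting the expectation values into the potential: $.0293$ instead of $.0317$ for $N=11$.}

\subsection{The Broken Phase.}

Let $\alpha'=aJ$ with $0<a<a_c$. We first show that a minimum exists. By (\ref{Gred}), $G$ is at least each of
\[
\min(1,a^2),\qquad(1+z^2)\cos^2\phi,\qquad f^2\cos^2\chi .
\]
Also, (\ref{tri}) gives $(1+z^2)c^2\le1+(1+f)^2$. Together these imply $G\ge C(1+z^2)|\sigma(e,e')|$ for some $C>0$. Then
\[
\cV\ge C\,z^{-2p}(1+z^2)\,|\sigma(e,e')|^{1-2q},
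\]
which diverges as $z\to0$, as $z\to\infty$, and as $\sigma(e,e')\to0$. The minimum is therefore attained. It breaks $SP(N-3)$, since the only symmetric candidate, (\ref{vac}), is a saddle.

Suppose that $\phi,\chi>0$ and $|J(e_1,e_1')|<1$ at the minimum. The complex number $J(e_1,e_1')$ can then be varied freely, and it enters $\cV$ only through $\omega(e,e')$. So $\omega(e,e')=0$. Stationarity under a common rescaling of $\cos^2\phi$ and $\cos^2\chi$ now requires $(1-2q)G=2a^2$, which is impossible.

Hence either $\chi=0$ or $|J(e_1,e_1')|=1$. In both cases the messenger expectation values lie in a single $SP(2)$ block, and $SP(N-5)$ is unbroken. This completes the proof of the main result.

\section{Communicating Supersymmetry Breaking.}

\subsection{Basic Ideas.}

Take $\alpha'=aJ$ with $a\ge a_c$, and embed the Standard Model in $SP(N-3)$. Let $T$ be the Dynkin index of the $SP(N-3)$ fundamental under a given Standard Model factor, so that $T=1$ for ${\bf5}+\bar{\bf5}$.

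The unbroken generators are sums of flavor and $SU(n)$ generators. The low-energy coupling $\alpha_i$ and the coupling $\alpha_i^F$ of the gauged flavor group are therefore related at the Higgsing scale by
\begin{equation}
\frac1{\alpha_i}=\frac1{\alpha_i^F}+2T\,\frac{4\pi}{g_2^2}.
\label{match}
\end{equation}

There are three sets of messengers. We list their masses, and their contributions $\Delta$ to minus the one loop beta function coefficient:
\begin{equation}
\begin{array}{lll}
\varphi_1,\ \varphi_2: & m_L=ahv^{n-2},\quad & \Delta=2T,\\
Q,\ \bar L: & M_Q=\lambda v, & \Delta=2NT,\\
\mbox{massive vector multiplets}:\quad & M_V\propto g_2v, & \Delta=-4nT .
\end{array}
\label{thr}
\end{equation}
The last entry follows because the adjoint of $SU(n)$ has index $2nT$, and a massive vector multiplet counts as $-3+1$ chiral multiplets.

The key point is that these masses hold for arbitrary values of the three singlet baryons. All thresholds therefore depend on the single real superfield
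\[
\ell=\ln v^2=\frac1n\ln|b|^2 .
\]
Its auxiliary components follow from Section 2.1. The $F$ term along $b$ contributes $nf_0^2$ to $G_0$, and the transverse $F$ term contributes the remainder, $n\mu$. This gives
\begin{equation}
\big|\ell|_{\theta^2}\big|^2=u\mu\,m_0^2,\qquad \ell|_{\theta^2\bar\theta^2}=\mu\,m_0^2 .
\label{aux}
\end{equation}

We use the following result of refs.~\cite{GR,AGLR}. To leading order in the mass splittings, the gaugino masses are fixed by the $\theta^2$ component of the low-energy inverse gauge coupling. The scalar masses are $m^2=-\ln Z|_{\theta^2\bar\theta^2}$, where $Z$ is the wave function factor. Both are computed in the supersymmetric limit as functions of the thresholds.

We work to lowest order in the Standard Model couplings. We take $m_L\lesssim M_Q\lesssim M_V$ and assume weak coupling, $ng_2^2\ll16\pi^2$. For the light messengers the expansion in the splittings requires $a\gg1$; the case $a\sim1$ is treated separately below.

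\subsection{Gaugino Masses.}

Below all the thresholds, the dependence of $1/\alpha_i$ on $\ell$ is proportional to
\begin{equation}
\sum\Delta\,\frac{d\ln M}{d\ln v}=2T\,\big[(n-2)+N-2n\big]=0 .
\label{cancel}
\end{equation}
The gaugino masses thus vanish at leading order, for every $N$. The vector multiplets, absent from the estimate of ref.~\cite{PT}, cancel both sets of chiral messengers. The same count in the $SU(7)\times SU(6)$ model of ref.~\cite{AMM} gives $5+7-12=0$.

There is a simple reason for this. The one loop coupling must be the real part of a holomorphic function, while $\ln|b|^2$ is not, since more than one baryon is present. Its coefficient has to vanish.

What survives is the part of the light messenger contribution that is of higher order in the splitting. Let $y_1,y_2$ be the eigenvalues of (\ref{mass}) in units of $a^2m_0^2$. We take the one loop formula for a general messenger mass matrix, eq.~(2.3) of ref.~\cite{PT2}, and add the two heavy thresholds. Up to a phase, the result is
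\begin{equation}
m_{\rm gaugino}=\frac{\alpha_i}{4\pi}\,2T\,(n-2)\sqrt{u\mu}\;m_0\,({\cal G}-1),
\label{gaugino}
\end{equation}
\[
{\cal G}=\frac{2}{y_1-y_2}\left[\frac{y_1\ln y_1}{y_1-1}-\frac{y_2\ln y_2}{y_2-1}\right].
\]
This holds for $a\sim1$ as well. At large $a$,
\begin{equation}
{\cal G}-1=-\frac{(n-2)\,\mu\,[\,2-(n-2)u\,]}{6a^2}+O(a^{-4}).
\end{equation}
Since $(n-2)\sqrt{u\mu}\to\sqrt2$ at large $N$, the gaugino masses are not enhanced by the number of heavy messengers.

\subsection{Scalar Masses.}

For a Standard Model field with Casimir $C$,
\[
\ln Z=-\frac C\pi\int\alpha_i(E)\,d\ln E,
\]
where $\alpha_i$ is replaced by $\alpha_i^F$ above $M_V$. Changing $\ell$ at fixed ultraviolet couplings has two effects.

First, it moves the point $M_V$ at which the integrand jumps. By (\ref{match}) the jump is $\alpha_i^F-\alpha_i\simeq8\pi T\alpha_i^2/g_2^2$. Second, it changes the coupling between the thresholds. By (\ref{thr}),
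\[
\partial_\ell\,\alpha_i^{-1}(E)=
\begin{cases}
2nT/2\pi,& M_Q<E<M_V,\\
(n-2)T/2\pi,& m_L<E<M_Q,\\
0,& E<m_L .
\end{cases}
\]
Adding the two effects, we obtain
\begin{equation}
\partial_\ell\ln Z=\frac{CT\alpha_i^2}{4\pi^2}\,\cL,\qquad
\cL=\frac{16\pi^2}{g_2^2(M_V)}+(n-2)\ln\frac{M_V^2}{m_L^2}+N\ln\frac{M_V^2}{M_Q^2}.
\end{equation}
The $SU(n)$ beta function coefficient is $3n-N=2n-2$, so
\[
\partial_\ell\cL=2n-2-(n-2)(n-3).
\]
With (\ref{aux}), and summing over the Standard Model factors,
\begin{equation}
m^2=-\mu\,m_0^2\sum_i\frac{C_iT_i\alpha_i^2}{4\pi^2}\Big[\cL-u\,(n^2-7n+8)+O(n)\Big].
\label{scalar}
\end{equation}

The $O(n)$ term stands for two loop matching constants, which one loop running does not determine and which we have not computed. For each threshold this constant is proportional to $\Delta\,d\ln M/d\ln v$, hence its size. For $a\sim1$ the finite part of the light messenger contribution must be taken from ref.~\cite{PT2}. It is again of order $n$, up to logarithms of mass ratios within (\ref{mass}).

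The terms in (\ref{scalar}) have distinct origins:
\begin{itemize}
\item The term $(n-2)\ln(M_V^2/m_L^2)$ reproduces the supertrace logarithm of refs.~\cite{PT,AMM,PT2}. This is a check, since the trace of the soft masses in (\ref{mass}) is $(\nu-\mu)m_0^2=(n-2)\mu\,m_0^2$.
\item The term proportional to $u$ contains the usual positive contribution of chiral messengers. By (\ref{bounds}) it is smaller than $n$. The heavy quarks do have multiplicity $N$, but their squared splitting is suppressed by $u\simeq1/N$.
\item The term $16\pi^2/g_2^2$ is a one loop effect, of the type described in ref.~\cite{IS}. It arises because squarks and sleptons couple directly to the massive combination of flavor and $SU(n)$ gauge fields, and $\ln M_V^2$ has a nonzero $D$ component.
\end{itemize}
The last of these exceeds the nonlogarithmic two loop terms by the inverse 't~Hooft coupling, $16\pi^2/(ng_2^2)$. The logarithms have the same sign. At weak coupling, therefore, $m^2<0$ even when the logarithms are absent.

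\section{Phenomenological Implications.}

We begin with vacuum stability. Gauging the Standard Model only adds nonnegative $D$ terms, which vanish at the point (\ref{vac}). The supersymmetry breaking sector thus has no deeper minimum that breaks color or charge, provided every singular value of $\alpha'$ is at least $a_c$. The doublet and triplet couplings need not be equal. Values of $1$ or more are safe for all $N$.

Large couplings have a price, however. By (\ref{gaugino}), the gaugino masses fall as $1/a^2$. This resembles the suppression found by Komargodski and Shih \cite{KS} in stable O'Raifeartaigh models, although their theorem does not apply here. The early direct mediation models have been described as escaping that difficulty, because their potential is singular where the messengers become massless \cite{SYY}. Eq.~(\ref{cancel}) shows that the models considered here do not escape it, once the vector multiplets are counted.

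Next, eq.~(\ref{scalar}) excludes the purely gauge mediated versions of these models at weak coupling. Lowering $M$ reduces the logarithm but leaves the one loop term. Raising $N$ does not help either, because perturbativity requires $16\pi^2/g_2^2\gg n$.

The hybrid models, in which gravity also contributes, are not excluded by this argument. Suppose that gravity supplies a universal mass squared $m_{3/2}^2=V/3M_{Pl}^2$. Using $V=nt\mu\,m_0^2v^2$, positive scalar masses require approximately
\begin{equation}
\frac{v^2}{M_{Pl}^2}\gtrsim\frac{3\,\cL}{nt}\sum_i\frac{C_iT_i\alpha_i^2}{4\pi^2}.
\end{equation}
This estimate neglects the running of the Standard Model couplings between the thresholds.

\section{Summary.}

We close by listing our results and what they leave open.

\begin{itemize}
\item We solved the sigma model of the $SU(N)\times SU(N-2)$ theories for all odd $N\ge5$. The symmetric vacuum, eq.~(\ref{vac}), and its messenger spectrum, eq.~(\ref{mass}), follow from the cubic (\ref{cubic}).

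\item We proved that this vacuum is the global minimum exactly when $a\ge a_c(N)$, with $a_c(N)<1$ given by (\ref{ac}). This establishes the conjecture of ref.~\cite{PT} with the sharp threshold, for arbitrary couplings $\alpha'$. For $\alpha'=aJ$ and smaller $a$, the ground state preserves $SP(N-5)$.

\item Including the massive vector multiplets changes the soft terms. The leading gaugino masses cancel, leaving eq.~(\ref{gaugino}). The scalar masses squared acquire a negative one loop term, eq.~(\ref{scalar}), which at weak coupling cannot be offset by any choice of $N$ or $M$.

\item We have not constructed a viable purely gauge mediated model. Our results show that changing the sign of the light messenger supertrace would not by itself guarantee one. The one loop scalar masses and the cancellation (\ref{cancel}) must be dealt with as well.
\end{itemize}

\end{document}
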